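\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition*}{Definition}

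\numberwithin{equation}{section}

\begin{document}

\title{Sharp growth of quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the depth of a closed $n$-form and prove a growth theorem for entire quasiregular curves with respect to every form of finite depth. Depth two gives polynomial growth and covers Heikkilä's theorem on signed quasiregular curves. Depth $k\geq 3$ gives the rate $(\log r)^{1+n/(k-2)}$, which is attained for all $n$ and $k$. For closed simply connected targets of dimension at least $2n+1$, we show that this exponent is optimal in every de Rham class of depth $k$. As a consequence, a de Rham class of such a target forces fast growth if and only if it belongs to the Künneth ideal.
\end{abstract}

\maketitle

\section{Introduction}

The topology of the target may force an entire mapping of bounded distortion to grow. The model result is due to Bonk and Heinonen \cite[Theorem 1.11]{BH}: \emph{If a closed, connected, and oriented Riemannian $n$-manifold $N$ is not a rational cohomology sphere, then the integral over $B^n(r)$ of the Jacobian of a nonconstant quasiregular mapping $\R^n\to N$ grows at least like a positive power of $r$.} In this paper, we study which topological conditions force growth of quasiregular curves, and at which rate.

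Let $n\geq 2$ and let $N$ be a connected Riemannian manifold. A smooth, closed, and nowhere vanishing $n$-form $\omega$ on $N$ is called an \emph{$n$-volume form}. Following Pankka \cite{Pa}, we call a continuous map $f\in W^{1,n}_{\loc}(\R^n,N)$ a \emph{$K$-quasiregular $\omega$-curve} if
\[
(\norm{\omega}\circ f)\norm{Df}^n\leq K(\star f^\ast\omega)
\]
almost everywhere; here $\norm{\omega}$ is the pointwise comass. We write
\[
A_f(r)=\int_{B^n(r)}f^\ast\omega
\]
and say that $f$ has \emph{fast growth} if $\liminf_{r\to\infty}r^{-\varepsilon}A_f(r)>0$ for some $\varepsilon>0$.

Heikkilä \cite[Theorem 1.1]{He1} proved that a nonconstant curve $f$ has fast growth if $\inf_N\norm{\omega}>0$ and $\omega=\sum_i\varphi_i\alpha_i\wedge\beta_i$, where $\alpha_i$ and $\beta_i$ are bounded closed forms of positive degree and $\varphi_i$ are bounded functions, provided that either each $\varphi_i$ is constant or each $\star f^\ast(\alpha_i\wedge\beta_i)$ has constant sign. The representation of $\omega$ is called \emph{$\R$-linear} in the first case and \emph{$f$-signed} in the second. She points out in \cite[Remark 1.1]{He2} that a growth theorem for general curves is missing.

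For closed targets, two further results are known. Let $K^n(N)\subset H^n(N)$ be the $n$th layer of the \emph{Künneth ideal}, that is, the span of the products of de Rham classes of positive degree. For $[\omega]\in K^n(N)$, Ikonen \cite{Ik} showed that $A_f$ is unbounded, and the reverse Hölder estimate of Heikkilä and Kangasniemi \cite[Section 5]{HK} gives fast growth through \cite[Theorem 1.10]{He1}. Ikonen and Pim \cite{IP} showed that $A_f$ is unbounded under the weaker assumption that $[\omega]$ is \emph{aspherical}, that is, $\int_{\bs^n}g^\ast\omega=0$ for every smooth map $g\colon\bs^n\to N$.

This leaves open whether asphericity suffices for fast growth, and more generally what happens outside the Künneth ideal. We show that asphericity does not suffice and that a scale of logarithmic rates takes the place of fast growth. The rate is determined by an integer, which we now define.

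We call a real graded Lie algebra $\fL$ in degrees $\geq 0$ \emph{admissible} if it has a second grading $\fL=\prod_{j\geq1}\fL^j$ by \emph{length}, with $\dim\fL^j<\infty$, and a differential $\partial$ of degree $-1$ satisfying $\partial\fL^{\geq j}\subset\fL^{>j}$. We write $\fL^j_d$ for the part of length $j$ and degree $d$. A \emph{connection} is a formal sum $\mu=\sum_b\mu_b\otimes b$ over a homogeneous basis of $\fL$, where $\mu_b$ is a form of degree $\deg b+1$. It is \emph{integrable} if
\[
d\mu+\partial\mu+\tfrac12[\mu,\mu]=0.
\]
A linear functional $c$ on $\fL^1_{n-1}$, extended by zero to the other summands of $\fL$, then defines a closed $n$-form $c(\mu)=\sum_bc(b)\mu_b$.

\begin{definition*}
A form $\omega\in\Omega^n(N)$ has a \emph{representation of depth $k\geq2$} if $\omega=c(\mu)+d\tau$, where $\tau$ is a smooth bounded form, $\mu$ is an integrable connection with smooth bounded coefficients, and $c$ is a functional as above for which
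\begin{equation}\label{depthCondition}
c(h)=0\quad\text{whenever } h\in\fL_{n-1}\text{ and }\partial h\in\fL^{>k}.
\end{equation}
\end{definition*}

An $\R$-linear representation gives a representation of depth two. Higher depth plays the same role for Massey products with $k$ factors. Our first result holds for arbitrary targets.

\begin{thm}\label{growthResult}
Let $\omega$ be an $n$-volume form on a Riemannian manifold $N$, $n\geq2$. Suppose that $\inf_N\norm{\omega}>0$ and that $\omega$ has a representation of depth $k$. Then there exists $\varepsilon=\varepsilon(\omega,k)>0$ for which every nonconstant $K$-quasiregular $\omega$-curve $f\colon\R^n\to N$ satisfies
\[
\liminf_{r\to\infty}\frac{A_f(r)}{r^{\varepsilon/K}}>0\quad\text{if }k=2,
\]
and
\begin{equation}\label{logCondition}
\liminf_{r\to\infty}\frac{A_f(r)}{(\log r)^{1+\frac{n}{k-2}}}\geq\left(\frac{\varepsilon}{K}\right)^{1+\frac{n}{k-2}}\quad\text{if }k\geq3.
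\end{equation}
\end{thm}

The case $k=2$ covers the known results on fast growth; for signed curves, see Remark \ref{signedRemark}. The radial stretch $x\mapsto\abs{x}^{1/K-1}x$ shows that the order $1/K$ of the exponent is correct. The rates for $k\geq3$ are also exact.

\begin{thm}\label{exampleResult}
For all $n\geq2$ and $k\geq3$, there exist a closed nilmanifold $N$, an $n$-volume form $\omega$ on $N$ with a representation of depth $k$, and a quasiregular $\omega$-curve $f\colon\R^n\to N$ for which $A_f(r)$ is comparable to $(\log r)^{1+\frac{n}{k-2}}$ for large $r$.
\end{thm}

On a closed manifold $N$, Chen's formal homology connection $\mu$ represents every de Rham class $c$ as $c(\mu)$; see Section \ref{depthSection}. The \emph{depth of the class $c$} is the least $k\geq2$ for which \eqref{depthCondition} holds for this connection. Our main result states that, for simply connected targets, Theorem \ref{growthResult} is sharp in each individual class.

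\begin{thm}\label{mainResult}
Let $N$ be a closed and simply connected Riemannian manifold of dimension at least $2n+1$, $n\geq2$, and let $c\in H^n(N)$.
\begin{enumerate}
\item If $c\in K^n(N)$, then, for every $n$-volume form $\omega\in c$, all nonconstant quasiregular $\omega$-curves $\R^n\to N$ have fast growth.
\item If $c$ is aspherical and $c\notin K^n(N)$, then the depth $k$ of $c$ satisfies $3\leq k\leq n-2$. For every $n$-volume form $\omega\in c$, all nonconstant quasiregular $\omega$-curves $\R^n\to N$ satisfy \eqref{logCondition}. Moreover, there exist an $n$-volume form $\omega\in c$ and a quasiregular $\omega$-curve $f\colon\R^n\to N$ for which
\[
A_f(r)=(\log r)^{1+\frac{n}{k-2}+o(1)}\quad\text{as }r\to\infty.
\]
\item If $c$ is not aspherical, then there exist an $n$-volume form $\omega\in c$ and a nonconstant quasiregular $\omega$-curve $f\colon\R^n\to N$ for which $A_f$ is bounded.
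\end{enumerate}
\end{thm}

This identifies the optimal cohomological hypothesis in the Bonk--Heinonen theorem for curves into these targets.

\begin{cor}\label{kunnethCorollary}
Let $N$ and $c$ be as in Theorem \ref{mainResult}. Then all nonconstant quasiregular curves $\R^n\to N$ with respect to all $n$-volume forms in $c$ have fast growth if and only if $c\in K^n(N)$.
\end{cor}

It also gives the sharp rate in the theorem of Ikonen and Pim for simply connected targets.

\begin{cor}\label{asphericalCorollary}
Let $\omega$ be an $n$-volume form on a closed and simply connected Riemannian manifold $N$, let $[\omega]$ be aspherical, and let $f\colon\R^n\to N$ be a nonconstant quasiregular $\omega$-curve. If $n\leq4$, then $f$ has fast growth. If $n\geq5$, then
\[
\liminf_{r\to\infty}\frac{A_f(r)}{(\log r)^{2+\frac{4}{n-4}}}>0,
\]
and this exponent is the best possible for every $n\geq5$.
\end{cor}

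\begin{rem}
Theorem \ref{mainResult} extends to finite fundamental groups; see Remark \ref{finiteRemark}. For infinite fundamental groups, or for $\dim N\leq2n$, Theorem \ref{growthResult} still applies, but we do not prove a converse. We also do not determine for which classes the error $o(1)$ in the exponent can be replaced by a multiplicative constant.
\end{rem}

\subsection*{Method of the proofs; isoperimetric inequality and shadowing}

We derive Theorem \ref{growthResult} from the following inequality, which replaces the weak reverse Hölder inequality of \cite{He1}.

\begin{thm}\label{isoperimetricResult}
Suppose that $\omega\in\Omega^n(N)$ has a representation of depth $k$. Then there exists $C>0$ for which every smooth map $f\colon\overline{B}^n\to N$ satisfies
\[
\abs{\int_{B^n}f^\ast\omega}\leq C\max\{\Lambda,\Lambda^{n+k-2}\},\quad\text{where }\Lambda^n=\int_{\bs^{n-1}}\norm{Df}^n.
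\]
\end{thm}

The proof takes successive primitives on the sphere. This is the method by which Gromov \cite{Gr} and Hardt and Rivière \cite{HR} estimate rational homotopy invariants. An exponent of the same kind, given by the length of an iterated integral, appears in Elliott's Lipschitz estimates \cite{El}.

Most of the work goes into the curve in Theorem \ref{mainResult}(2). We begin with an explicit unbounded connection on a slowly widening tube and make it bounded by gauge transformations, one scale at a time. A version of Manin's shadowing principle \cite{Ma} then converts it into a Lipschitz map. Shadowing at successive scales is used by Berdnikov and Manin \cite{BM} and by Berdnikov, Guth, and Manin \cite{BGM} for formal targets, which have many self-maps. Our targets need not be formal. Instead, we rescale the Lie algebra so that its differential tends to zero, and shadow the resulting almost integrable connections by maps into varying wedges of spheres. Finally, we find the form $\omega$ by the Hahn--Banach argument of Sullivan \cite{Su1}.

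\subsection*{Organization of the article}

Section \ref{depthSection} collects the facts on connections that we need. Theorems \ref{isoperimetricResult} and \ref{growthResult} are proved in Section \ref{growthSection}. Section \ref{shadowSection} contains the shadowing principle and Section \ref{towerSection} the construction of the Lipschitz map. In Section \ref{curveSection}, we pass to quasiregular curves and obtain Theorem \ref{mainResult} and its corollaries. The examples in Theorem \ref{exampleResult} are given in Section \ref{exampleSection}.

\section{Connections and the depth of a de Rham class}\label{depthSection}

In this section, we fix our conventions and relate depth to the Künneth ideal and to asphericity.

Let $\fL$ be admissible. We give $\theta\otimes b\in\Omega^\ast(X)\otimes\fL$ the total degree $\deg\theta-\deg b$. With the Koszul sign rule, $\Omega^\ast(X)\otimes\fL$ is a differential graded Lie algebra with differential $D=d+\partial$, and connections are its elements of total degree one. We write $\xi^j_d$ for the component of $\xi$ with values in $\fL^j_d$. The \emph{curvature} of $\xi$ is $F(\xi)=D\xi+\frac12[\xi,\xi]$. The symbols $e^\gamma$, where $\gamma$ has total degree zero, form the group of \emph{gauge transformations} under the Baker--Campbell--Hausdorff product. This group acts on connections by
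\begin{equation}\label{action}
e^\gamma\cdot\xi=e^{\ad\gamma}\xi-\sum_{i\geq0}\frac{(\ad\gamma)^i}{(i+1)!}D\gamma,
\end{equation}
and $F(e^\gamma\cdot\xi)=e^{\ad\gamma}F(\xi)$; see \cite{GM}. Note that $e^\gamma\cdot0=0$ if and only if $D\gamma=0$, and that
\begin{equation}\label{leading}
e^\gamma\cdot\xi\equiv\xi-d\gamma\pmod{\fL^{>j}}\quad\text{if $\gamma$ has values in $\fL^{\geq j}$.}
\end{equation}

As an example, let $\omega=\sum_i\alpha_i\wedge\beta_i$ be an $\R$-linear representation. Let $\fL$ have basis elements $X_i$, $Y_i$, $H$ of length one and $Z$ of length two, where the only nonzero brackets and differentials are $[X_i,Y_i]=\pm Z$ and $\partial H=Z$. For suitable signs, $\mu=\sum_i(\alpha_i\otimes X_i+\beta_i\otimes Y_i)+\omega\otimes H$ is integrable. Taking for $c$ the coefficient of $H$, we obtain a representation of depth two.

On polyhedra we use flat forms in the sense of Whitney \cite{Wh}, with the norm $\norm{\theta}_\flat=\norm{\theta}_\infty+\norm{d\theta}_\infty$; see also \cite[Section 2]{BM}. They form a differential graded algebra and pull back under Lipschitz maps. They can be restricted to subpolyhedra without increasing $\norm{\cdot}_\infty$, and they can be glued along subpolyhedra and extended from them. On a compact polyhedral pair they form a complex of Banach spaces which computes real cohomology. By the open mapping theorem, extensions and primitives, for $d$ or for $D$, can be chosen with linear bounds. The norm of an $\fL$-valued form is the largest norm of its coefficients, and we put $\norm{e^\gamma}_\flat=\norm{\gamma}_\flat$.

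Let $\bL(V)$ be the free graded Lie algebra on a finite dimensional graded vector space $V$, graded and completed by the length of brackets. If $V$ lies in degrees $\geq1$, then $\bL(V)^j_d=0$ for $j>d$, so only finitely many coefficients occur on a given polyhedron. In this case the coefficients of a gauge transformation have positive degree. Hence gauge transformations are trivial on points, and $\ad\gamma$ annihilates forms of top degree.

\begin{lem}\label{normalForm}
Let $\fL=(\bL(V),\partial)$ be admissible, where $V$ lies in degrees $\geq1$. Let $\xi$ be a connection on a compact polyhedron $X$ with $\norm{\xi}_\infty\leq B$. The following hold with $C=C(X,\fL,B)$.
\begin{enumerate}
\item If $X$ is contractible and $\norm{F(\xi)}_\infty\leq\delta\leq1$, then there exists a gauge transformation $u$ with $\norm{u}_\flat\leq C$ and $\norm{u\cdot0-\xi}_\infty\leq C\delta$.
\item If $X=\bs^q$, $q\geq2$, and $F(\xi)=0$, then $\xi$ is gauge equivalent to $\nu\otimes a$, where $\nu$ is a fixed $q$-form of integral one and $a\in\fL_{q-1}$ is a cycle with $\abs{a}\leq C$.
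\end{enumerate}
\end{lem}

\begin{proof}
We normalize the components $\xi^j$ by induction on $j$, using
\[
d\xi^j=F(\xi)^j-\left(\partial\xi+\tfrac12[\xi,\xi]\right)^j.
\]
The last term involves only components of length less than $j$. In (1), suppose that these are $O(\delta)$. Then $d\xi^j=O(\delta)$, and hence $\xi^j=d\gamma+O(\delta)$ for a bounded $\fL^j$-valued form $\gamma$. We replace $\xi$ by $e^\gamma\cdot\xi$, whose curvature is still $O(\delta)$, and apply \eqref{leading}. After finitely many steps the connection is $O(\delta)$, and we let $u$ be the inverse of the product of the transformations.

In (2), suppose that the shorter components add up to $\nu\otimes a$. Then $d\xi^j=\pm\nu\otimes(\partial a)^j$. Since $\nu$ is not exact, both sides vanish. Thus $\xi^j=\nu\otimes a^j+d\gamma$ with $a^j$ and $\gamma$ bounded, and we continue with $e^\gamma\cdot\xi$.
\end{proof}

Let $W$ be a simply connected compact polyhedron with a base point, and let $\mu$ be an integrable connection on $W$ with values in a Lie algebra $\fL$ as in Lemma \ref{normalForm}. For a Lipschitz map $g\colon\bs^q\to W$, the connection $g^\ast\mu$ is gauge equivalent to some $\nu\otimes a$. We call $[a]\in H_{q-1}(\fL)$ the \emph{period} of $g$. We call $(W,\fL,\mu)$ a \emph{model} if periods define isomorphisms
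\[
\pi_q(W)\otimes\R\to H_{q-1}(\fL),\qquad q\geq2.
\]
Since $\pi_q(W)$ is finitely generated, the period map of a model has finite kernel on $\pi_q(W)$, and its image is a lattice of full rank.

An integrable connection is the same as a homomorphism from the Chevalley--Eilenberg algebra of $\fL$ to $\Omega^\ast(W)$. By Sullivan's theorem on homotopy groups, $(W,\fL,\mu)$ is a model if this homomorphism is a quasi-isomorphism; see \cite{Su2} and \cite[Theorem 15.11]{FHT}. We use two classical instances. The first is the wedge $W(V)$ of the spheres $\bs^{\deg v+1}$, where $v$ runs over a basis of $V$, with $\fL=(\bL(V),0)$ and $\mu=\sum_v\nu_v\otimes v$. Here $\nu_v$ is the normalized volume form of the corresponding sphere. The second instance is the following; we identify a closed manifold with a polyhedron by a bilipschitz triangulation.

\begin{thm}[Chen \cite{Ch1,Ch2}, Hain \cite{Ha1,Ha2}]\label{chen}
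Let $N$ be a closed and connected manifold and let $V_d=H_{d+1}(N;\R)$ for $d\geq0$. Then there exist a differential $\partial$ for which $\fL=(\bL(V),\partial)$ is admissible and a smooth integrable connection $\mu$ on $N$ for which $c(\mu)$ represents $c$ for every $c\in H^{d+1}(N)=V_d^\ast$. If $N$ is simply connected, then $\fL$ is the real minimal Quillen model of $N$, and $\mu$ defines a quasi-isomorphism from the Chevalley--Eilenberg algebra of $\fL$ to $\Omega^\ast(N)$.
\end{thm}

We fix such a connection on each closed manifold and use it to define the depth of a class. Clearly, every form in a class of depth $k$ has a representation of depth $k$.

\begin{lem}\label{depthLemma}
Let $N$ be closed and connected and let $c\in H^n(N)$. Then $c$ has depth two if and only if $c\in K^n(N)$. If $N$ is simply connected and $c$ is aspherical, then the depth of $c$ is at most $\max\{2,n-2\}$.
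\end{lem}

\begin{proof}
Let $h\in\fL_{n-1}$ and let $h^1\in H_n(N;\R)$ be its component of length one. We integrate the component of length two of the equation $F(\mu)=0$ over $h^1$ and obtain $(\partial h)^2=\pm\frac12\int_{h^1}[\mu^1,\mu^1]$. Thus $\partial h\in\fL^{>2}$ if and only if $h^1$ annihilates $K^n(N)$. This gives the first claim.

By \eqref{leading}, the value of $c$ on the period of $g\colon\bs^n\to N$ is $\int_{\bs^n}g^\ast c(\mu)$. If $N$ is simply connected, an aspherical class therefore vanishes on all cycles in $\fL_{n-1}$. The second claim follows, since $\fL_{n-2}^{>k}=0$ for $k\geq n-2$.
\end{proof}

\section{Isoperimetric inequality implies growth}\label{growthSection}

This section contains the proofs of the lower bounds.

\begin{proof}[Proof of Theorem \ref{isoperimetricResult}]
Let $B=\overline{B}^n$ and $S=\bs^{n-1}$. For $w\geq1$, let $\Lambda_w=\max\{\Lambda,\Lambda^w\}$. Then $\Lambda_w$ is nondecreasing in $w$ and $\Lambda_w\Lambda_{w'}\leq\Lambda_{w+w'}$. Let $\omega=c(\mu)+d\tau$ be a representation of depth $k$. Since $\abs{\int_Sf^\ast\tau}\leq C\Lambda^{n-1}$, it suffices to estimate the integral of $f^\ast c(\mu)$.

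We say that a connection $\xi$ on $B$ is \emph{controlled} if its pull-back to $S$ satisfies
\[
\lVert\xi^j_d\rVert_{L^{n/(d+1)}(S)}\leq C\Lambda_{d+j}\quad\text{for }j\leq k\text{ and }d\leq n-2,
\]
where $C$ does not depend on $f$. The connection $f^\ast\mu$ is integrable and controlled. Fix a smooth $(n-1)$-form $\sigma$ on $B$ with $\int_S\sigma=1$. We show by induction on $j\leq k$ that $f^\ast\mu$ is gauge equivalent to a controlled connection $\xi$ satisfying
\begin{equation}\label{ballForm}
\xi\equiv\sigma\otimes a+d\sigma\otimes b\pmod{\fL^{>j}},\qquad\abs{a}\leq C\Lambda_{n-2+j},
\end{equation}
for some $a\in\fL^{\leq j}_{n-2}$ and $b\in\fL^{\leq j}_{n-1}$.

Suppose that this holds for $j-1$; for $j=1$ we start from $\xi=f^\ast\mu$ and $a=b=0$. All products of the forms $\sigma$ and $d\sigma$ vanish. Hence the equation $F(\xi)=0$ gives $d\xi^j=\sigma\otimes a'+d\sigma\otimes a^j$ for some $a'\in\fL^j$ and $a^j\in\fL^j_{n-2}$. Applying $d$, we see that $a'=0$. By Stokes' theorem, $a^j=\int_S\xi^j_{n-2}$, and so $\abs{a^j}\leq C\Lambda_{n-2+j}$. Let $b^j=\int_B\xi^j_{n-1}$. Then
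\[
\zeta=\xi^j-\sigma\otimes a^j-d\sigma\otimes b^j
\]
is closed, hence exact, on $B$, and the $n$-form $\zeta_{n-1}$ has integral zero.

Let $0\leq d\leq n-2$ and $p=n/(d+1)>1$. By $L^p$ Hodge theory \cite{Sc}, the pull-back of $\zeta_d$ to $S$ has a smooth primitive $\gamma_d$ whose $W^{1,p}$-norm is at most $C\Lambda_{d+j}$. Since $\frac1p-\frac1{n-1}<\frac dn$, the Sobolev embedding on $S$ gives
\begin{equation}\label{gammaBound}
\norm{\gamma_d}_{L^{n/d}(S)}+\norm{d\gamma_d}_{L^{n/(d+1)}(S)}\leq C\Lambda_{d+j},
\end{equation}
where $n/0=\infty$. Every closed $d$-form on $S$ extends to a closed form on $B$, so $\gamma_d$ extends to a primitive of $\zeta_d$ on $B$. Let also $\gamma_{n-1}$ be a primitive of $\zeta_{n-1}$ with vanishing pull-back to $S$, and let $\gamma=\sum_d\gamma_d$.

By \eqref{leading}, $e^\gamma\cdot\xi$ satisfies \eqref{ballForm} with $a+a^j$ and $b+b^j$. The form $\partial\gamma_d$ has values in $\fL^{\geq j+1}_{d-1}$, so $D\gamma$ is controlled by \eqref{gammaBound}. By \eqref{gammaBound} and Hölder's inequality, $\ad\gamma$ maps controlled connections to controlled connections. Thus $e^\gamma\cdot\xi$ is controlled by \eqref{action}, and the induction is complete.

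For $j=k$, integrability gives $\partial b\equiv\pm a$ modulo $\fL^{>k}$. By \eqref{depthCondition}, $c=\lambda\circ\partial$ on $\fL_{n-1}$ for a linear functional $\lambda$ on the finite dimensional space $\fL_{n-2}/\fL_{n-2}^{>k}$. Since $b^1=\int_Bf^\ast\mu^1_{n-1}$, we conclude that
\[
\abs{\int_Bf^\ast c(\mu)}=\abs{c(b)}=\abs{\lambda(a)}\leq C\Lambda_{n+k-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{growthResult}]
Let $w=n+k-2$, $A=A_f$, and
\[
E(r)=r\int_{\bs^{n-1}(r)}\norm{Df}^n.
\]
On each closed ball, the continuous map $f$ is a uniform and $W^{1,n}$ limit of smooth maps into $N$. For a subsequence, the differentials converge in $L^n(\bs^{n-1}(r))$ for almost every $r$. Hence Theorem \ref{isoperimetricResult} and scaling give
\begin{equation}\label{basicInequality}
A(r)\leq C\max\{E(r)^{1/n},E(r)^{w/n}\}
\end{equation}
for almost every $r$. The function $A$ is nondecreasing and locally absolutely continuous, and $E(r)\leq CKrA'(r)$ almost everywhere by the distortion inequality.

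As $f$ is nonconstant, $A(r_0)>0$ for some $r_0$. By \eqref{basicInequality}, $rA'(r)$ is bounded away from zero for almost every $r\geq r_0$, and so $A(r)\to\infty$. Thus, for almost every large $r$, we have $E(r)\geq1$ and
\[
rA'(r)\geq\frac{A(r)^{n/w}}{CK},
\]
where $C$ does not depend on $f$ or $K$. If $k=2$, then $w=n$ and $r^{-1/(CK)}A(r)$ is eventually nondecreasing. If $k\geq3$, then integration gives
\[
A(r)^{\frac{k-2}{w}}\geq\frac{k-2}{wCK}\log r-O(1).
\]
This is \eqref{logCondition}, since $\frac{w}{k-2}=1+\frac{n}{k-2}$.
\end{proof}

\begin{rem}\label{signedRemark}
Let $\omega=\sum_i\varphi_i\alpha_i\wedge\beta_i$ be an $f$-signed representation. For suitable signs, the form $\omega'=\sum_i\pm\norm{\varphi_i}_\infty\alpha_i\wedge\beta_i$ satisfies $\star f^\ast\omega\leq\star f^\ast\omega'$. Since $\omega'$ has a representation of depth two, \eqref{basicInequality} holds with $w=n$. We thus recover also the signed case of \cite[Theorem 1.1]{He1}.
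\end{rem}

\section{Shadowing with varying targets}\label{shadowSection}

Manin's shadowing principle \cite{Ma} produces Lipschitz maps from bounded homomorphisms of differential graded algebras. We need a version in which the target changes from cell to cell, and we prove it in this section. As in \cite{Ma}, the point is to round real obstructions to integral ones.

Let $(W,\fL,\mu)$ be a model and let $I=[0,1]$. For a compact polyhedron $X$, let $\cT(X)$ be the set of pairs $(g,u)$, where $g\colon X\to W$ is Lipschitz and $u$ is a gauge transformation on $X$ satisfying $u\cdot0=g^\ast\mu$. The \emph{size} of a pair is $\Lip(g)+\norm{u}_\flat$. Pairs can be glued and pulled back. A \emph{homotopy} is an element of $\cT(X\times I)$. It is \emph{relative to $Y\subset X$} if its restriction to $Y\times I$ is pulled back from $Y$.

\begin{lem}\label{cellLemma}
Let $Q=[0,1]^q$, $q\geq1$. For every $B$ there exists $B'$ with the following property. If the restriction of $(g,u)\in\cT(Q)$ to $\partial Q$ has size at most $B$, then $(g,u)$ is homotopic relative to $\partial Q$ to a pair of size at most $B'$.
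\end{lem}

\begin{proof}
In this proof, bounded means bounded in terms of $B$, $q$, and the model.

\emph{Step 1.} We first find a map $g_1$ with bounded Lipschitz constant which is homotopic to $g$ relative to $\partial Q$. For $q=1$, this follows from simple connectivity. Let $q\geq2$. By the Arzelà--Ascoli theorem, finitely many null-homotopic $B$-Lipschitz maps $\partial Q\to W$ approximate all of them uniformly. As $W$ is a Lipschitz neighborhood retract, $g|_{\partial Q}$ has an extension $g_1$ with bounded Lipschitz constant.

Let $\tilde u$ be a bounded extension of $u|_{\partial Q}$ to $Q$. Consider the map $g\cup g_1$ on the sphere formed by two copies of $Q$. The gauge transformation which is $\tilde uu^{-1}$ on the first copy and trivial on the second takes $(g\cup g_1)^\ast\mu$ to a bounded connection. By Lemma \ref{normalForm}(2), the period of $g\cup g_1$ is bounded, so its class lies in a fixed finite subset of $\pi_q(W)$. After adding to $g_1$ one of finitely many fixed spheres, we have $g_1\simeq g$ relative to $\partial Q$. After a further bounded homotopy, $g_1$ maps a fixed cube $Q'$ in the interior of $Q$ to the base point.

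\emph{Step 2.} Let $G$ be a Lipschitz homotopy from $g$ to $g_1$ relative to $\partial Q$. By Lemma \ref{normalForm}(1), $G^\ast\mu=U\cdot0$ for some $U$. On $(Q\times\{0\})\cup(\partial Q\times I)$, the transformation $z=U^{-1}u$ fixes $0$. We extend $z$ to $Q\times I$ by a retraction. Then $(G,Uz)$ is a homotopy relative to $\partial Q$ which starts from $(g,u)$. It ends in a pair $(g_1,u_1e^\zeta)$, where $u_1$ is a bounded transformation with $u_1\cdot0=g_1^\ast\mu$ and $D\zeta=0$.

The form $\zeta$ is $D$-exact, since $H_0(\fL)=0$, and it is bounded on $\partial Q$. We choose a bounded primitive on $\partial Q$ and a bounded extension $\kappa$ of it. Then $\zeta-D\kappa$ vanishes on $\partial Q$. The cohomology of $\Omega^\ast(Q,\partial Q)\otimes\fL$ in total degree zero is $H_q(\fL)$, so
\[
\zeta=D\kappa+\vol_Q\otimes a+D\kappa',
\]
where $a\in\fL_q$ is a cycle and $\kappa'$ vanishes on $\partial Q$. The homotopy $D((1-t)\kappa')$ removes the last term. It therefore suffices to make the class $[a]\in H_q(\fL)$ bounded. The periods of $\pi_{q+1}(W)$ form a lattice of full rank, so it is enough to show that a homotopy can change $[a]$ by any period.

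\emph{Step 3.} Let $\theta\colon\bs^{q+1}\to W$ be a based Lipschitz map and write $\theta^\ast\mu=e^\gamma\cdot(\nu\otimes b)$. Let $p\colon Q\times I\to\bs^{q+1}$ be a Lipschitz map of degree one which collapses the complement of the interior of $Q'\times I$ to the base point. Then $p^\ast\nu=d\beta$ for a $q$-form $\beta$ which is supported in $Q'\times I$ and vanishes on $Q\times\{0\}$ and on $\partial Q'\times I$. Let $G'$ be $\theta\circ p$ on $Q'\times I$ and $g_1$ elsewhere. Since $e^{-\beta\otimes b}\cdot0=p^\ast\nu\otimes b$ and $g_1^\ast\mu=0$ on $Q'$, the pair
\[
\left(G',\,e^{p^\ast\gamma}e^{-\beta\otimes b}u_1e^\zeta\right)
\]
is a homotopy relative to $\partial Q$ which starts from $(g_1,u_1e^\zeta)$. On $Q\times\{1\}$, we have $p^\ast\gamma=0$, and $\beta$ is a form of top degree with integral $\pm1$. Thus the homotopy ends in $(g_1,u_1e^{\zeta-\beta\otimes b})$, and $[a]$ has changed by $\mp[b]$.
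\end{proof}

Let $X$ be a subcomplex, possibly infinite, of the grid of unit cubes in $\R^{n+1}$. A \emph{system of models} on $X$ assigns a model $(W_e,\fL_e,\mu_e)$ to each closed cell $e$. To each face $e'\subset e$ it assigns a based Lipschitz map $\pi\colon W_{e'}\to W_e$ and a homomorphism $\pi\colon\fL_{e'}\to\fL_e$ of differential graded Lie algebras with $\pi^\ast\mu_e=\pi(\mu_{e'})$. We require that these maps respect the composition of inclusions, and that all models and maps come from a fixed finite list. A family $(x_e)$ of maps, forms, or gauge transformations on the cells is \emph{compatible} if $x_e|_{e'}=\pi(x_{e'})$ whenever $e'\subset e$.

\begin{prop}\label{shadowing}
Let $(u_e)$ be a compatible family of gauge transformations for which the connections $\xi_e=u_e\cdot0$ satisfy $\norm{\xi_e}_\infty\leq B$. Then there exist compatible families of maps $g_e\colon e\to W_e$ and of gauge transformations $v_e$ for which
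\[
v_e\cdot\xi_e=g_e^\ast\mu_e\quad\text{and}\quad\Lip(g_e)+\norm{v_e}_\flat\leq B',
\]
where $B'$ depends only on $B$, $n$, and the finite list.
\end{prop}

\begin{proof}
We look for a compatible family $(g_e,w_e)\in\cT(e)$ for which the pairs $(g_e,w_eu_e^{-1})$ have bounded size; then $v_e=w_eu_e^{-1}$ is as required. We start from the constant maps and $w_e=1$. This family has the required bound on the vertices.

Suppose that the bound holds on the cells of dimension less than $q$, and let $e$ be a $q$-cell. By Lemma \ref{normalForm}(1), $u_e=\bar uz$, where $\bar u$ is bounded and $z\cdot0=0$. The pair $(g_e,w_ez^{-1})$ belongs to $\cT(e)$. It is bounded on $\partial e$ by compatibility, since $w_ez^{-1}=w_eu_e^{-1}\bar u$. We apply Lemma \ref{cellLemma} to it and multiply the resulting homotopy by $z$ from the right. This gives a homotopy relative to $\partial e$ from $(g_e,w_e)$ to a pair with the required bound.

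We use these homotopies on the $q$-cells and constant homotopies on the lower cells. On the higher cells $e$ we proceed in order of dimension. The given pair and the images under $\pi$ of the homotopies on the faces define a pair on $(e\times\{0\})\cup(\partial e\times I)$, which we extend to $e\times I$ by a retraction. The ends of all these homotopies form a compatible family with the required bound in dimensions up to $q$. The claim follows by induction.
\end{proof}

\section{Lipschitz maps on slowly widening towers}\label{towerSection}

In this section, we construct the Lipschitz map which underlies the curve in Theorem \ref{mainResult}(2). We first show that an almost integrable connection can be moved almost entirely into length one. It is essential that the constant $C_0$ below does not depend on $R$.

\begin{prop}\label{straightening}
Let $V$ lie in degrees $\geq1$ and let $\fL=(\bL(V),0)$. There exist $C_0=C_0(n,V)\geq1$ and, for each integer $R\geq1$, a number $0<\delta(R)\leq1/R$ with the following property. Let $X$ be a subcomplex of the grid of side $R$ in $\R^{n+1}$, and let $\xi$ be a connection on $X$ with $\norm{\xi}_\infty\leq1$ and $\norm{F(\xi)}_\infty\leq\delta(R)$. Then there exists $\gamma$ for which
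\[
\norm{\gamma}_\flat\leq C_0,\qquad\norm{e^\gamma\cdot\xi}_\infty\leq C_0,\qquad\lVert(e^\gamma\cdot\xi)^j\rVert_\infty\leq C_0/R\quad\text{for }j\geq2.
\]
Moreover, $\gamma$ is supported in the union of those closed stars $U$ of vertices of $X$ for which $\norm{\xi|_U}_\infty>\delta(R)$.
\end{prop}

\begin{proof}
We write $\delta=\delta(R)$, and we write $O_R$ for bounds in $\norm{\cdot}_\infty$ with constants which may depend on $R$. Fix an order on the vertices $p$ of $X$, and let $U_p$ be the closed star of $p$ in $X$. The stars are contractible and have finitely many shapes. By Lemma \ref{normalForm}(1), there exist gauge transformations $u_p$ on $U_p$, bounded in terms of $R$, with $u_p\cdot0=\xi+O_R(\delta)$.

We subdivide $X$ into unit cubes. For a unit cell $e$, let $J(e)=\{p\colon e\subset U_p\}$. This set has at most $3^{n+1}$ elements, and $J(e)\subset J(e')$ for $e'\subset e$. Let $V_e=\bigoplus_{p\in J(e)}V_p$, where each $V_p$ is a copy of $V$, and assign to $e$ the wedge $W(V_e)$. Together with the maps which collapse the superfluous copies, this is a system of models whose finite list depends only on $n$ and $V$.

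For $J\subset J(e)$, let $\Delta_J\colon\bL(V)\to\bL(V_e)$ be the homomorphism $v\mapsto\sum_{p\in J}v_p$, where $v_p$ is the copy of $v\in V$ in $V_p$. If $J(e)=\{p_1<\dots<p_l\}$, we define
\[
u_e=\Delta_{\{p_1,\dots,p_l\}}(u_{p_1})\,\Delta_{\{p_2,\dots,p_l\}}(u_{p_1}^{-1}u_{p_2})\cdots\Delta_{\{p_l\}}(u_{p_{l-1}}^{-1}u_{p_l}).
\]
When the copy $V_{p_i}$ is collapsed, the $i$th factor merges with the next one, or becomes trivial if $i=l$. The result is the same expression for $J(e)\setminus\{p_i\}$. Hence $(u_e)$ is compatible. Every factor after the first moves $0$ by $O_R(\delta)$, so
\[
\xi_e:=u_e\cdot0=\Delta_{J(e)}\xi+O_R(\delta).
\]
We choose $\delta\leq1/R$ so small that this error is at most $1/R$. Proposition \ref{shadowing} now gives compatible families $(g_e)$ and $(\gamma_e)$, bounded in terms of $n$ and $V$ only, with $e^{\gamma_e}\cdot\xi_e=g_e^\ast\mu_e$.

It remains to return from $\bL(V_e)$ to $\bL(V)$. The functions
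\[
\chi_p(x)=\prod_{i=1}^{n+1}\max\{0,1-\abs{x_i-p_i}/R\}
\]
form a partition of unity on $X$. They satisfy $\abs{d\chi_p}\leq C/R$, and $\chi_p=0$ on $e$ unless $p\in J(e)$. Let $\chi_p'=\chi_p$ if $\lVert\xi|_{U_p}\rVert_\infty>\delta$ and $\chi_p'=0$ otherwise. For $x\in e$, let $S(x)\colon\bL(V_e)\to\bL(V)$ be the homomorphism $v_p\mapsto\chi_p'(x)v$. By compatibility, the forms $S\gamma_e$ glue to a form $\gamma$ on $X$. It has the required support, and $\norm{\gamma}_\flat\leq C(n,V)$.

The map $S\Delta_{J(e)}$ multiplies elements of length $j$ by $(\sum_p\chi_p')^j$, and $\abs{\xi}\leq\delta$ wherever this sum is not one. Thus $S\xi_e=\xi+O(1/R)$. Further, $S$ preserves brackets and $d\gamma=S\,d\gamma_e+O(1/R)$. By \eqref{action},
\[
e^\gamma\cdot\xi=S(e^{\gamma_e}\cdot\xi_e)+O(1/R)=S(g_e^\ast\mu_e)+O(1/R)
\]
on $e$, with constants depending only on $n$ and $V$. Since $S(g_e^\ast\mu_e)$ is bounded and has values in $V$, the claim follows.
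\end{proof}

Let $b_0\leq b_1\leq\cdots$ be positive integers, and let $t_0=0$ and $t_{s+1}=t_s+b_s2^s$. The \emph{tower} associated with $(b_s)$ is the hypersurface
\[
M=\partial\Big(\bigcup_{s\geq0}[t_s,t_{s+1}]\times[-2^s,2^s]^n\Big)\subset\R\times\R^n.
\]
We divide $M$ into a sequence of \emph{blocks}. The first block of \emph{level} $s$ is $M\cap\{t=t_s\}$, which is a cube for $s=0$ and a cubical annulus for $s\geq1$. It is followed by $b_s$ translates of $[0,2^s]\times\partial[-2^s,2^s]^n$, also of level $s$. The blocks of levels up to $s$ have total volume at most $C(n)b_s2^{ns}$. For $(t,y)\in M$, we write $L(t,y)=\abs{y}_\infty$.

\begin{prop}\label{towerProposition}
Let $N$ be closed and simply connected, let $c\in H^n(N)$ have depth $3\leq k<\infty$, and let $\omega_0\in c$. Then there exist a tower $M$ with $b_s=2^{(k-2+o(1))s}$, a Lipschitz map $\varphi\colon M\to N$, and a bounded flat form $\eta$ on $M$ for which
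\[
\varphi^\ast\omega_0+d\eta=\vol_M.
\]
\end{prop}

\begin{proof}
Let $(N,\fL,\mu)$ be as in Theorem \ref{chen}. We may assume that $\omega_0=c(\mu)$. Since \eqref{depthCondition} fails for $k-1$, there exists $h\in\fL_{n-1}$ with $c(h)=1$ and
\[
\alpha:=(-1)^{n-1}\partial h\in\fL_{n-2}^{\geq k}.
\]
By \eqref{depthCondition} for $k$, we have $\alpha\neq0$, and so $n\geq5$. The cycle $\alpha$ lies in the subalgebra $\bL(V')$, where $V'=V_{\leq n-2}$. This subalgebra is invariant under $\partial$.

\emph{Step 1: The scales.} Let $C_0$ and $\delta(\cdot)$ be as in Proposition \ref{straightening} for $V'$, and let $\Gamma\geq4C_0$ be a power of two. We choose powers of two $\Gamma^{n+2}\leq P_1\leq P_2\leq\cdots$ which tend to infinity so slowly that
\[
\delta_i:=\delta(R_i)\geq2^{-i}\quad\text{for all large $i$, where }R_i=P_i^n.
\]
In particular, $R_i\leq2^i$ for large $i$. Let $\ell_i=P_1\cdots P_i$. For $s\geq0$, let $i\geq1$ be the least index with $2^s\leq4R_i\ell_i$, and put
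\[
b_s=\ell_i^{k-2}\,\Gamma^{-(n+2)i}.
\]
This is a nondecreasing sequence of positive integers. Since $P_i\to\infty$, we have $\Gamma^i=\ell_i^{o(1)}$. Also $\ell_{i-1}<2^s\leq4R_i\ell_i$ for large $s$, so $2^s=\ell_i^{1+o(1)}$. Thus $b_s=2^{(k-2+o(1))s}$. Let $M$ be the associated tower.

\emph{Step 2: The initial connection.} The form $\vol_M$ has a primitive $\sigma$ with
\begin{equation}\label{sigmaBound}
\abs{\sigma}\leq Cb_s2^s\quad\text{on the blocks of level }s.
\end{equation}
Indeed, on the sphere between two consecutive blocks we let $\sigma$ be the multiple of the area form whose integral is the enclosed volume. We then extend $\sigma$ to each block as a primitive of $\vol_M$. Up to dilation there are only three blocks, so \eqref{sigmaBound} follows by scaling.

For $T\geq1$, let $\sigma_T$ be the product of $\sigma$ and the function which is one for $t\leq t_T$, zero for $t\geq t_{T+1}$, and affine in between. Then $\sigma_T$ satisfies \eqref{sigmaBound} and $\abs{d\sigma_T}\leq C$. Here and below, constants do not depend on $T$ or $i$. The connection $\sigma_T\otimes\alpha$ has curvature $d\sigma_T\otimes\alpha$. This is a form of top degree, so it is also the curvature of every gauge equivalent connection.

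For a $\bL(V')$-valued form $\theta$ on $M$, let $\rho_i\theta$ be the form on $\ell_i^{-1}M$ obtained by pulling back under $x\mapsto\ell_ix$ and multiplying the component in $\fL^j_d$ by $\ell_i^{-j-d}\Gamma^{id}$. Then $\rho_i$ preserves brackets and $d$. It conjugates $\partial$ to a differential $\partial_i=O(\Gamma^{-i})$, because $\partial$ lowers the degree by one and raises the length by at least one. For a connection $\xi$, we have
\begin{equation}\label{scaling}
\lVert(\rho_i\xi)^j_d\rVert_\infty=\ell_i^{1-j}\,\Gamma^{id}\,\lVert\xi^j_d\rVert_\infty,
\end{equation}
and the same holds on subcomplexes. On the part corresponding to $\{L\leq4R_i\ell_i\}$, \eqref{sigmaBound} and \eqref{scaling} give
\begin{equation}\label{innerBound}
\abs{\rho_i(\sigma_T\otimes\alpha)}\leq CR_i\Gamma^{-2i}\leq\delta_i
\end{equation}
for large $i$. Since $k\geq3$, we also have
\begin{equation}\label{curvatureBound}
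\norm{\rho_i(d\sigma_T\otimes\alpha)}_\infty\leq C\ell_i^{2-k}\,\Gamma^{ni}\leq C\Gamma^{-2i}.
\end{equation}

\emph{Step 3: Descent through the scales.} We claim that there exists $i_0$, independent of $T$, for which the following holds for every $i\geq i_0$:
\begin{itemize}
\item[$(\ast_i)$] The connection $\sigma_T\otimes\alpha$ is gauge equivalent over $(\bL(V'),\partial)$ to a connection $\xi$ which satisfies $\norm{\rho_i\xi}_\infty\leq1$ and agrees with $\sigma_T\otimes\alpha$ on $\{L\leq4R_i\ell_i\}$.
\end{itemize}
As $\sigma_T$ has compact support, \eqref{innerBound} gives $(\ast_i)$ when $i$ is large in terms of $T$. We show that $(\ast_i)$ implies $(\ast_{i-1})$ whenever $i$ exceeds a constant $i_0$.

Let $\xi$ be as in $(\ast_i)$ and let $\tilde\xi=\rho_i\xi$. By \eqref{curvatureBound},
\[
d\tilde\xi+\tfrac12[\tilde\xi,\tilde\xi]=\rho_i(d\sigma_T\otimes\alpha)-\partial_i\tilde\xi=O(\Gamma^{-i}),
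\]
which is at most $\delta_i$ for large $i$. Up to translation, $X=\ell_i^{-1}\{L\geq R_i\ell_i\}$ is a subcomplex of the grid of side $R_i$. Let $\gamma$ be the form given by Proposition \ref{straightening} for $\tilde\xi|_X$. The stars in $X$ have diameter at most $2R_i$ in the maximum norm. Hence, by \eqref{innerBound}, $\gamma$ vanishes on $X\cap\ell_i^{-1}\{L\leq2R_i\ell_i\}$. We extend $\gamma$ by zero and put $\xi'=\exp(\rho_i^{-1}\gamma)\cdot\xi$. Since $4R_{i-1}\ell_{i-1}\leq2R_i\ell_i$, the connection $\xi'$ agrees with $\sigma_T\otimes\alpha$ on $\{L\leq4R_{i-1}\ell_{i-1}\}$.

The connection $\rho_i\xi'$ is $e^\gamma\cdot\tilde\xi$ computed with $d+\partial_i$. Computing with $d$ instead changes the result by $O(\Gamma^{-i})$, which is at most $1/R_i$ for large $i$. By Proposition \ref{straightening} on $X$ and by \eqref{innerBound} outside $X$,
\[
\lVert(\rho_i\xi')^1\rVert_\infty\leq2C_0\quad\text{and}\quad\lVert(\rho_i\xi')^j\rVert_\infty\leq2C_0P_i^{-n}\quad\text{for }j\geq2.
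\]
By \eqref{scaling}, passing from $\rho_i$ to $\rho_{i-1}$ multiplies the norm of the component in $\fL^j_d$ by $P_i^{j-1}\Gamma^{-d}$. Since $1\leq j\leq d\leq n-1$ and $\Gamma\geq4C_0$, we obtain $\norm{\rho_{i-1}\xi'}_\infty\leq1$. This proves the claim.

\emph{Step 4: The map.} By $(\ast_{i_0})$, there exist gauge transformations $u_T$ over $\bL(V')$ for which the connections $\xi_T=u_T\cdot(\sigma_T\otimes\alpha)$ are bounded uniformly in $T$. Since $e^{-\sigma_T\otimes h}\cdot0=\sigma_T\otimes\alpha+d\sigma_T\otimes h$, the connections
\[
\Xi_T:=(u_Te^{-\sigma_T\otimes h})\cdot0=\xi_T+d\sigma_T\otimes h
\]
are uniformly bounded as well. As $c$ vanishes on $\bL(V')$, we have $c(\Xi_T)=d\sigma_T$.

We apply Proposition \ref{shadowing} with the model $(N,\fL,\mu)$ on every cell. It gives uniformly Lipschitz maps $\varphi_T\colon M\to N$ and forms $\gamma_T$ with $\norm{\gamma_T}_\flat\leq C$ and $e^{\gamma_T}\cdot\Xi_T=\varphi_T^\ast\mu$. By \eqref{leading},
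\[
\varphi_T^\ast\omega_0+d\,c(\gamma_T)=d\sigma_T.
\]
Along a subsequence, $\varphi_T$ converges locally uniformly to a Lipschitz map $\varphi$, and $c(\gamma_T)$ converges on every polyhedral chain to a bounded flat form $\eta$. The forms $\varphi_T^\ast\omega_0$ then converge to $\varphi^\ast\omega_0$ in the same sense. Since $d\sigma_T=\vol_M$ for $t<t_T$, the proposition follows.
\end{proof}

\section{From Lipschitz maps to quasiregular curves}\label{curveSection}

The form $\varphi^\ast\omega_0$ in Proposition \ref{towerProposition} is positive only on average. In this section, we make it pointwise positive by changing the map and the representative of the class. For this, we factor the map through a finite complex of local patterns, in the manner of Anderson and Putnam \cite{AP}, and embed this complex into $N$. Only this step uses the assumption on $\dim N$.

\begin{prop}\label{positivity}
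Let $N$ be a closed Riemannian manifold of dimension at least $2n+1$, $n\geq2$, and let $\omega_0\in\Omega^n(N)$ be closed. Let $M$ be a tower or $\partial[-1,1]^{n+1}$. Suppose that $\varphi^\ast\omega_0+d\eta=a\,\vol_M$ for a Lipschitz map $\varphi\colon M\to N$, a bounded flat form $\eta$, and a constant $a>0$. Then there exist an $n$-volume form $\omega\in[\omega_0]$, a Lipschitz map $\psi\colon M\to N$, and $a'>0$ for which $\star\psi^\ast\omega\geq a'$ almost everywhere.
\end{prop}

\begin{proof}
We embed $N$ into some $\R^l$ and let $\Pi$ be the nearest point projection of a tubular neighborhood onto $N$. After dilating $M$ by a large integer, we may assume that $\Lip(\varphi)$ is as small as we wish. We divide $M$ into unit cubes and write $\vec Q$ for the orienting $n$-vector of an $n$-cube $Q$. Up to sign these are coordinate $n$-vectors, and two cubes of $M$ with a common point never have opposite $n$-vectors. Thus
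\begin{equation}\label{halfSpace}
0\notin\operatorname{conv}\{\vec Q\colon x\in Q\}\quad\text{for every }x\in M.
\end{equation}

\emph{Step 1: A finite complex.} Let $\chi$ be the tensor product cubic B-spline on $\R^{n+1}$. It is a nonnegative $C^2$-function which is polynomial on each unit cube and positive exactly on $(-2,2)^{n+1}$. It satisfies $\sum_p\chi(x-p)=1$ and $\sum_p\chi(x-p)p=x$, where $p\in\Z^{n+1}$. For each lattice point $p$ within distance two of $M$ in the maximum norm, we choose a point $w_p$ in a fixed fine finite net of $N$, close to the values of $\varphi$ near $p$. Then
\[
\psi_0(x)=\Pi\Big(\sum_p\chi(x-p)w_p\Big)
\]
is a Lipschitz map on $M$ which is uniformly close to $\varphi$, and hence Lipschitz homotopic to $\varphi$. By Stokes' theorem, there exists a bounded cellular $(n-1)$-cochain $y$ with $\int_Q\psi_0^\ast\omega_0+y(\partial Q)=a$ for all $n$-cubes $Q$. After rounding, $y$ takes only finitely many values and
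\begin{equation}\label{cellPositivity}
\int_Q\psi_0^\ast\omega_0+y(\partial Q)>0\quad\text{for all }Q.
\end{equation}

The \emph{label} of $p$ consists of $w_p$, the residue of $p$ modulo $10$, and the pattern formed by the oriented cubes of $M$ and the values of $y$ in $p+[-4,4]^{n+1}$, translated to the origin. The set $\cA$ of labels is finite. Let $\mathbf e_p\in\R^\cA$ be the basis vector given by the label of $p$, and let
\[
q(x)=\sum_p\chi(x-p)\mathbf e_p.
\]
For $x\in M$, the points $p$ with $\chi(x-p)>0$ have distinct labels, and the remaining terms vanish at $x$ to first order. By the two identities for $\chi$, the coordinates of $q(x)$ have sum one, and $Dq(x)$ maps $\R^{n+1}$ injectively into the hyperplane where the coordinates have sum zero.

Suppose that $q(x)=q(x')$ for $x,x'\in M$. The residues show that the lattice points contributing at $x'$ are the translates of those contributing at $x$ by some $z\in10\Z^{n+1}$, with the same labels and weights. Hence $x'=x+z$ and $Dq(x')=Dq(x)$. The translation by $z$ matches the oriented cubes of $M$ and the values of $y$ around $x$ with those around $x'$, and $q(\cdot+z)=q$ on the smallest closed cell containing $x$. It follows that $Z=q(M)$ is a finite complex of smoothly embedded cubes, and that the orientations of the $n$-cubes and the cochain $y$ descend to $Z$.

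\emph{Step 2: General position.} We have $\psi_0=\Pi\circ w_0\circ q$ for a linear map $w_0\colon\R^\cA\to\R^l$. Let $\psi=\Pi\circ w\circ q$, where $w$ is a linear map close to $w_0$. Two distinct points of $Z$ are linearly independent, and so are $q(x)$ and $Dq(x)v$ for $x\in M$ and $v\in\bs^n$. The values of $w$ on such a pair can therefore be varied freely. In both cases the pairs are parametrized by finitely many manifolds of dimension at most $2n<\dim N$. By Sard's theorem, for almost every $w$, the map $\Pi\circ w$ is injective on $Z$ and $D\psi(x)$ is injective on $\R^{n+1}$ for every $x\in M$. We fix such a $w$ so close to $w_0$ that \eqref{cellPositivity} holds for $\psi$; this is possible since $Z$ is finite. From now on we identify $Z$ with $\psi(M)\subset N$.

The set
\[
\cC=\{D\psi(x)\vec Q\colon Q\text{ is an $n$-cube of $M$ and }x\in Q\}\subset\Lambda^nTN
\]
is compact. By Step 1, its fiber over $\psi(x)$ is $\{D\psi(x)\vec Q\colon x\in Q\}$. By \eqref{halfSpace}, the convex hull of this fiber does not contain zero.

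\emph{Step 3: The form.} Suppose that no form $\omega_0+d\tau$ is positive on $\cC$. By the Hahn--Banach theorem, there exists a probability measure on $\cC$ for which the current $S$, given by integrating $n$-forms against this measure, satisfies $\partial S=0$ and $S(\omega_0)\leq0$. We disintegrate the measure over $N$. The barycenters of the fiber measures are nonzero by Step 2, and hence $S\neq0$.

The current $S$ is normal and supported in $Z$, so it gives no mass to the $(n-1)$-skeleton of $Z$. By the constancy theorem, $S=\sum_Qs_Q[Q]$, where $Q$ runs over the $n$-cells of $Z$; see \cite[4.1.20, 4.1.21, 4.1.31]{Fe}. Over the interior of an $n$-cell the fiber of $\cC$ is a single positively oriented $n$-vector, so $s_Q\geq0$. Since $S$ is a nonzero cellular cycle, \eqref{cellPositivity} gives
\[
S(\omega_0)=\sum_Qs_Q\Big(\int_Q\omega_0+y(\partial Q)\Big)>0,
\]
which is a contradiction.

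Thus some $\omega\in[\omega_0]$ is positive on the compact set $\cC$, and $\star\psi^\ast\omega$ is bounded away from zero. Finally, we choose finitely many exact forms which span $\Lambda^nT^\ast N$ at every point. The rank of this bundle exceeds $\dim N$. By Sard's theorem, adding a generic small combination of these forms makes $\omega$ nowhere vanishing, and it preserves positivity on $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainResult}]
Part (1), the bounds for $k$, and the lower bound in (2) follow from Lemma \ref{depthLemma} and Theorem \ref{growthResult}.

To construct the curve in (2), let $M$ and $\varphi$ be as in Proposition \ref{towerProposition}, and let $\omega$ and $\psi$ be as in Proposition \ref{positivity}. We number the blocks of $M$ by $j=0,1,\ldots$ in their natural order. Let $\Phi\colon\R^n\to M$ be the homeomorphism which maps $[-1,1]^n$ isometrically onto block $0$ and the shell $\{2^{j-1}\leq\abs{x}_\infty\leq2^j\}$ onto block $j$, affinely along each ray and preserving the direction in the factor $\R^n$. After a reflection, if necessary, $\Phi$ preserves orientation. Up to similarities it consists of three bilipschitz maps, so $\norm{D\Phi}^n\leq CJ_\Phi$. The map $f=\psi\circ\Phi$ is locally Lipschitz and satisfies
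\[
\norm{Df}^n\leq CJ_\Phi\leq C'(\star f^\ast\omega)\leq C''J_\Phi
\]
almost everywhere. Hence $f$ is a nonconstant quasiregular $\omega$-curve.

Let $r$ be large, let $j=\lceil\log_2r\rceil$, and let $s$ be the level of block $j$. Then $j\geq b_{s-1}=2^{(k-2+o(1))s}$ and
\[
A_f(r)\leq Cb_s2^{ns}=2^{(n+k-2+o(1))s}\leq(\log r)^{1+\frac{n}{k-2}+o(1)}.
\]
The opposite inequality is given by \eqref{logCondition}.

In (3), let $M=\partial[-1,1]^{n+1}$ and $\omega_0\in c$. There exists a Lipschitz map $\varphi\colon M\to N$ with $\int_M\varphi^\ast\omega_0>0$, and then $\varphi^\ast\omega_0$ is cohomologous to a positive multiple of $\vol_M$. Let $\omega$ and $\psi$ be as in Proposition \ref{positivity}. Let $\Phi\colon\R^n\to M$ be an orientation preserving inverse stereographic projection followed by the radial projection. As above, $f=\psi\circ\Phi$ is a nonconstant quasiregular $\omega$-curve, and $A_f(r)\leq\int_M\psi^\ast\omega$.
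\end{proof}

\begin{rem}\label{finiteRemark}
If $\pi_1(N)$ is finite, Theorem \ref{mainResult} holds when the three cases and the depth refer to the lift of $c$ to the universal cover. For the lower bounds we lift the curve. For the constructions we project $\varphi$ to $N$ before applying Proposition \ref{positivity}.
\end{rem}

Corollary \ref{kunnethCorollary} is immediate from Theorem \ref{mainResult}.

\begin{proof}[Proof of Corollary \ref{asphericalCorollary}]
The lower bounds follow from Lemma \ref{depthLemma} and Theorem \ref{growthResult}. For the optimality, let $n\geq5$. We attach an $n$-cell to a wedge of $n-2$ copies of $\bs^2$ along the iterated Whitehead product of the $n-2$ inclusions. Let $N$ be the boundary of a smooth regular neighborhood in $\R^{2n+3}$ of an $n$-dimensional polyhedron of this homotopy type. The inclusion of $N$ into the neighborhood is $(n+2)$-connected. Thus $N$ is simply connected and, in degrees up to $n-1$, its minimal Quillen model is generated by cycles $x_1,\ldots,x_{n-2}$ of degree one and an element $h$ with
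\[
\partial h=[x_1,[x_2,\ldots,[x_{n-3},x_{n-2}]\ldots]];
\]
see \cite[Section 24]{FHT}. Isomorphisms of free Lie algebras preserve the filtration by length, so a nonzero class in $H^n(N)$ has depth $n-2$. It vanishes on cycles and is therefore aspherical. Theorem \ref{mainResult}(2) gives a curve with exponent $1+\frac{n}{n-4}=2+\frac{4}{n-4}$.
\end{proof}

\section{A family of examples}\label{exampleSection}

We end with the proof of Theorem \ref{exampleResult}, which is independent of Sections \ref{shadowSection}--\ref{curveSection}. The curves are cones over horizontal spheres in jet spaces. Spheres of this kind were used by Rigot and Wenger \cite{RW}.

\subsection*{The target}

Let $j=k-2\geq1$ and let $\cP$ be the space of real polynomials of degree at most $j$ in $n-1$ variables. Let $N_0$ be the quotient of $\R^{n-1}\times\cP$ by the maps $(x,p)\mapsto(x+a,p(\cdot-a)+p_0)$, where $a\in\Z^{n-1}$ and $p_0\in\cP$ has integer coefficients. This is a closed nilmanifold. Let $u_\beta(x,p)$ be the partial derivative of $p$ of multi-index $\beta$ at $x$. The forms $dx_i$ and
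\[
\theta_\beta=du_\beta-\sum_iu_{\beta+e_i}\,dx_i,\qquad\abs{\beta}\leq j,
\]
descend to a coframe on $N_0$, which we declare orthonormal. We write $dx=dx_1\wedge\dots\wedge dx_{n-1}$. Then $\omega_0=\theta_0\wedge dx=du_0\wedge dx$ is an $n$-volume form on $N_0$.

To represent $\omega_0$, let
\[
\fL=\R^{n-1}\oplus\cP\oplus\cP^\ast\oplus\R Z\oplus\R H,
\]
where the summands have degrees $0$, $0$, $n-2$, $n-2$, and $n-1$. The basis vector $X_i$ of $\R^{n-1}$ acts on $\cP$ as the negative of the $i$th partial derivative and on $\cP^\ast$ by the dual action. The only other nonzero brackets are $[p,p^\ast]=p^\ast(p)Z$, and the only nonzero differential is $\partial H=\pm Z$. We give $X_i$ and $H$ length one, homogeneous polynomials of degree $i$ length $j+1-i$, their duals length $i+1$, and $Z$ length $j+2=k$. Then $\fL$ is admissible.

Let $\theta=\sum_\beta\theta_\beta\otimes y^\beta/\beta!$, where $y^\beta\in\cP$ are the monomials, and let $Y\in\cP^\ast$ be the evaluation at the origin. Since $d\theta_\beta=\sum_idx_i\wedge\theta_{\beta+e_i}$ and $dx_i\wedge dx=0$, the connection
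\[
\mu=\sum_idx_i\otimes X_i+\theta+dx\otimes Y+\omega_0\otimes H
\]
is integrable for one choice of the sign of $\partial H$. With $c$ the coefficient of $H$, this is a representation of $\omega_0$ of depth $k$.

Let $N=N_0^n\times T^n$, and let $\omega$ be the sum of the pull-backs of the $n$ copies of $\omega_0$ and of the volume form of the flat torus $T^n$. Taking the direct sum of the Lie algebras, we see that the $n$-volume form $\omega$ has a representation of depth $k$.

\subsection*{The curve}

We identify $\bs^{n-1}$ with the double of the closed unit ball of $\R^{n-1}$ by a bilipschitz map which takes the hemispheres to the two copies. Let $g\colon\bs^{n-1}\to\R^{n-1}\times\cP$ map a point $x$ to $(x,\pm p_x)$, where the sign is that of the orientation of the copy containing $x$ and $p_x$ is the Taylor polynomial of order $j$ of $y\mapsto(1-\abs{y}^2)^{j+1}$ at $x$. The map $g$ is well defined and Lipschitz, since $p_x=0$ for $\abs{x}=1$. It satisfies $g^\ast\theta_\beta=0$ for $\abs{\beta}<j$. The form $g^\ast(u_0\,dx)$ is nonnegative, and it is bounded away from zero outside any neighborhood of the equator. Let $g_1,\ldots,g_n$ be compositions of $g$ with rotations, chosen so that the $n$ equators have no common point. Then $\vartheta=\sum_ig_i^\ast(u_0\,dx)$ is comparable to the volume form of $\bs^{n-1}$.

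For $\lambda>0$, let $\delta_\lambda(x,p)=(\lambda x,\lambda^{j+1}p(\cdot/\lambda))$, and let $G_i(\lambda,z)\in N_0$ be the image of $\delta_\lambda g_i(z)$. Then
\[
G_i^\ast\theta_\beta=\lambda^{j+1-\abs{\beta}}g_i^\ast\theta_\beta+O(\lambda^{j-\abs{\beta}})\,d\lambda.
\]
Hence the derivative of $G_i$ in $z$ is $O(\lambda)$ and the derivative in $\lambda$ is $O(1+\lambda^j)$. Further, $\sum_iG_i^\ast\omega_0=d(\lambda^{n+j})\wedge\vartheta$.

Let $\lambda(r)=r/e$ for $r\leq e$ and $\lambda(r)=(\log r)^{1/j}$ for $r\geq e$. We define $f\colon\R^n\to N$ by
\[
f(rz)=\big(G_1(\lambda(r),z),\ldots,G_n(\lambda(r),z),\min\{\lambda(r),1\}z+\Z^n\big)
\]
for $r>0$ and $z\in\bs^{n-1}$, and by continuity at the origin. On $B^n(e)$, the map $f$ is Lipschitz and the last coordinate gives $\star f^\ast\omega\geq e^{-n}$. For $r>e$, we have $\lambda^j\lambda'=\lambda/(jr)$. Thus $\norm{Df}\leq C\lambda/r$, while $\star f^\ast\omega$ is comparable to $\lambda^{n+j-1}\lambda'r^{1-n}$, that is, to $(\lambda/r)^n$. Hence $f$ is a quasiregular $\omega$-curve. For $r\geq e$,
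\[
A_f(r)=\abs{B^n(1)}+(\log r)^{1+\frac{n}{k-2}}\int_{\bs^{n-1}}\vartheta,
\]
which proves Theorem \ref{exampleResult}. \qed

\begin{thebibliography}{99}

\bibitem{AP} J. E. Anderson and I. F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^\ast$-algebras}, Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BGM} A. Berdnikov, L. Guth, and F. Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi 12 (2024), e2.

\bibitem{BM} A. Berdnikov and F. Manin, \emph{Scalable spaces}, Invent. Math. 229 (2022), 1055--1100.

\bibitem{BH} M. Bonk and J. Heinonen, \emph{Quasiregular mappings and cohomology}, Acta Math. 186 (2001), 219--238.

\bibitem{Ch1} K.-T. Chen, \emph{Extension of $C^\infty$ function algebra by integrals and Malcev completion of $\pi_1$}, Adv. Math. 23 (1977), 181--210.

\bibitem{Ch2} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

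\bibitem{El} R. Elliott, \emph{Iterated integrals in quantitative topology}, arXiv:2012.08937.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FHT} Y. Félix, S. Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact Kähler manifolds}, Publ. Math. IHÉS 67 (1988), 43--96.

\bibitem{Gr} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978), 303--310.

\bibitem{Ha1} R. M. Hain, \emph{Twisting cochains and duality between minimal algebras and minimal Lie algebras}, Trans. Amer. Math. Soc. 277 (1983), 397--411.

\bibitem{Ha2} R. M. Hain, \emph{Iterated integrals and homotopy periods}, Mem. Amer. Math. Soc. 47 (1984), no. 291.

\bibitem{HR} R. Hardt and T. Rivière, \emph{Connecting rational homotopy type singularities}, Acta Math. 200 (2008), 15--83.

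\bibitem{He1} S. Heikkilä, \emph{Signed quasiregular curves}, arXiv:2101.09943.

\bibitem{He2} S. Heikkilä, \emph{Quasiregular curves and cohomology}, arXiv:2312.04347.

\bibitem{HK} S. Heikkilä and I. Kangasniemi, \emph{Quasiregular values and cohomology}, arXiv:2511.03514.

\bibitem{Ik} T. Ikonen, \emph{Quasiregular curves: Removability of singularities}, arXiv:2407.02334.

\bibitem{IP} T. Ikonen and J. Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem{Ma} F. Manin, \emph{Plato's cave and differential forms}, Geom. Topol. 23 (2019), 3141--3202.

\bibitem{Pa} P. Pankka, \emph{Quasiregular curves}, Ann. Acad. Sci. Fenn. Math. 45 (2020), 975--990.

\bibitem{RW} S. Rigot and S. Wenger, \emph{Lipschitz non-extension theorems into jet space Carnot groups}, Int. Math. Res. Not. (2010), 3633--3648.

\bibitem{Sc} C. Scott, \emph{$L^p$ theory of differential forms on manifolds}, Trans. Amer. Math. Soc. 347 (1995), 2075--2096.

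\bibitem{Su1} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem{Su2} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IHÉS 47 (1977), 269--331.

\bibitem{Wh} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
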